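\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\RVE}{{\operatorname{RVE}}}
\newcommand{\sel}{{\operatorname{sel}}}
\newcommand{\soft}{{\operatorname{soft}}}
\newcommand{\shom}{{\mathsf{hom}}}
\allowdisplaybreaks[2]

\begin{document}

\title[Sharp estimates for the selection of representative volumes]{Sharp error estimates for the selection of representative volumes in stochastic homogenization}
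\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuations of a representative volume computation can be reduced by accepting only samples on which $N$ statistical quantities lie within $\delta$ standard deviations of their means. For samples of side length $L$, Fischer bounded the systematic error of this method of Le~Bris, Legoll, and Minvielle by $\kappa^{3/2}\delta^{-N}L^{-d}$ up to logarithms, where $\kappa$ is a condition number. Under the same hypotheses we prove the bound $\delta^{-1}L^{-d}$ up to logarithms, for every $N$ and for tolerances down to $\delta\approx L^{-d/2}$. For local quantities, such as volume fractions, we remove the logarithms, and we show that a randomized acceptance rule has systematic error $O(L^{-d})$ uniformly in $\delta$. This includes the bound $O(L^{-d})$ for the method without selection under finite range of dependence. Examples show that, for the original acceptance rule, the factor $\delta^{-1}$ and the range of $\delta$ are optimal.
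\end{abstract}

\maketitle

\section{Introduction}

The effective coefficient of a random material is usually computed by solving a cell problem on a finite sample, the representative volume. The result is random, and its fluctuations are much larger than its bias. Le~Bris, Legoll, and Minvielle \cite{LLM} proposed to discard samples until one is found on which a few cheaply computable statistical quantities are very close to their expectations. Fischer \cite{F} gave the first analysis of this selection approach in dimensions $d\geq 2$. His bounds deteriorate when the tolerance is tightened, when more quantities are used, and when the quantities predict the effective coefficient well. These are the situations in which one would like to use the method. In the present work we determine how much of this deterioration is real.

\subsection{The selection approach and the known estimates}

Consider the operator $-\nabla\cdot a\nabla$ with a random coefficient field of unit range of dependence and effective coefficient $a_\shom$. Given a sample $a$ of a periodization of the field on the torus $\T=\R^d/L\Z^d$, one solves $\nabla\cdot a(e_j+\nabla\phi_j)=0$ on $\T$ and sets
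\[
a^\RVE e_j:=\fint_\T a(e_j+\nabla\phi_j)\,dx.
\]
The fluctuations of $a^\RVE$ are of order $L^{-d/2}$, whereas
\begin{equation}\label{Known}
\big|\E[a^\RVE]-a_\shom\big|\leq CL^{-d}(\log L)^C,
\end{equation}
see \cite{GNO,GO} and \cite[Section~4]{F}. Let $\F(a)\in\R^N$ be a vector of statistical quantities with fluctuations of order $L^{-d/2}$. The selection approach returns $a^\sel$, which is $a^\RVE$ conditioned on the event
\begin{equation}\label{Selection}
\big|\F(a)-\E[\F(a)]\big|\leq\delta L^{-d/2}.
\end{equation}
Theorem~2 of \cite{F} states that for $\delta^N\geq CL^{-d/2}(\log L)^C$
\begin{equation}\label{Old}
\big|\E[a^\sel]-a_\shom\big|\leq\frac{C}{\delta^N}\min\big\{\kappa^{3/2}L^{-d},\,L^{-5d/8}\big\}(\log L)^C.
\end{equation}
Here $\kappa$ is the condition number of the covariance matrix of $(a^\RVE_{ij},\F)$; it blows up as the correlation tends to one. The error term in the accompanying estimate for $L^d\Var a^\sel_{ij}$ is $L^{d/2}$ times the right-hand side of \eqref{Old}.

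We know of no later improvement of \eqref{Old}. For the method without selection, Clozeau, Josien, Otto, and Xu \cite{CJOX} removed the logarithm in \eqref{Known}, and identified the leading term, for symmetric coefficients that are smooth functions of a Gaussian field in $d>2$. Their proof uses Gaussian calculus. Under finite range of dependence alone, \eqref{Known} appears to be the best available bound.

\subsection{Informal summary of the results}

\begin{itemize}
\item Under the hypotheses of \cite{F}, the factor $\kappa^{3/2}\delta^{-N}$ may be replaced by $\delta^{-1}$, and the restriction on $\delta^N$ by the same restriction on $\delta$ (Theorem~\ref{ThmGeneral}).
\item If $\F$ is the spatial average of a bounded local function of $a$, the systematic error is at most $C\delta^{-1}L^{-d}$ for all $\delta\geq CL^{-d/2}$. If \eqref{Selection} is replaced by a smooth acceptance probability, it is at most $CL^{-d}$ (Theorem~\ref{ThmLocal}).
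\item For the rule \eqref{Selection}, neither the factor $\delta^{-1}$ nor the threshold $L^{-d/2}$ can be improved. In the general class of \cite{F} the logarithms cannot be removed either (Theorem~\ref{ThmSharp}).
\end{itemize}

\subsection{Outline of the strategy and related work}

A bound on the distance to a Gaussian law must be divided by the acceptance probability $\delta^N$, which is the origin of this factor in \eqref{Old}. We construct instead a coupling that moves almost every sample by only a small amount. The conditioning is then perturbed only in a thin shell around the boundary of the acceptance region. The coupling comes from the Ornstein--Uhlenbeck interpolation of Otto and Villani \cite{OV}, which was combined with Stein's method by Ledoux, Nourdin, and Peccati \cite{LNP} and by Bonis \cite{B}. Fang and Koike \cite{FK} applied it to locally dependent sums and to moderate deviations; see also \cite{ZX}. Those results do not cover the multilevel sums of \cite{F}, some of whose terms depend on the whole sample. As in \cite{F2}, we treat low and high levels separately, but with a threshold that moves along the interpolation.

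To remove the logarithms we prove that conditioning changes the expectation of an observable of range $r$ by $O((r/L)^d)$. For independent variables, such an equivalence of ensembles is classical \cite{DF}. Our expansion of characteristic functions follows Tikhomirov \cite{T}. Applied to $a^\RVE$, the estimate gives a contribution $L^{-d}$ from each dyadic scale. The propagator estimate of Gloria and Otto \cite{GO} supplies the additional cancellation that makes these contributions summable.

\medskip
{\bf Notation.} We set $h:=L^{-d/2}$ and $\|W\|_p:=\E[|W|^p]^{1/p}$. The constants $c,C>0$ depend only on $d$ and on the parameters $\lambda,N,C_0$ below, unless indicated otherwise. We assume $L\geq C$ throughout, and $f\lesssim g$ means $f\leq C(\log L)^Cg$. Results of \cite{F} and \cite{GO} are numbered as in the arXiv versions.

\section{Main Results}

We use the standard hypotheses on a coefficient field on $\R^d$.
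\begin{itemize}
\item[(A1)] Almost surely $av\cdot v\geq\lambda|v|^2$ and $|av|\leq|v|/\lambda$ for all $v\in\R^d$.
\item[(A2)] The law of $a$ is invariant under all translations.
\item[(A3)] The restrictions of $a$ to two sets at distance at least $1$ are independent.
\end{itemize}
A \emph{periodization} is a random field on $\T$ that satisfies (A1)--(A3), with the distance of $\T$, and that has the same law as the original field on $[-L/4,L/4]^d$. Expectations refer to the periodization; for the field on $\R^d$ we write $\E_\infty$.

\begin{definition}\label{DefMultilevel}
A random vector $W$ is a \emph{multilevel sum} if
\[
W=\sum_{0\leq m\leq1+\log_2L}\ \sum_{y\in2^m\Z^d\cap[0,L)^d}W_y^m,
\]
where $W^m_y$ depends only on the field in the cube $y+C_0\log L\,[-2^m,2^m]^d$ and $\|W_y^m\|_p\leq C_0(p\log L)^{C_0}L^{-d}$ for all $p\geq1$.

A quantity $\F$ is \emph{local} if $\F(a)=\fint_\T\Phi(a(\cdot+x))\,dx$, where $|\Phi|\leq C_0$ and $\Phi(a)$ depends only on $a|_{[-C_0,C_0]^d}$.
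\end{definition}

The first notion is \cite[Definition~6]{F}, with the constants merged. Local quantities are multilevel sums. They include the average of $a$, volume fractions, and correlation functions at bounded distances. By \cite[Proposition~7]{F}, the matrix $a^\RVE$ and the second-order quantity $\F_{2-point}$ of \cite{LLM} are multilevel sums, with a constant depending only on $d$ and $\lambda$. The following is \cite[Assumption~1]{F}.

\begin{assumption}\label{Ass}
The field $a$ is a periodization of a field satisfying (A1)--(A3). The quantity $\F\in\R^N$ is a multilevel sum with $L^{-d}\Id\leq\Var\F\leq C_0L^{-d}\Id$.
\end{assumption}

Fix $i,j$ and put
\[
X:=L^{d/2}\big(a^\RVE_{ij}-\E[a^\RVE_{ij}]\big),\qquad Y:=L^{d/2}\big(\F-\E[\F]\big),\qquad\Sigma:=\Var Y.
\]
Let $Q:=\Cov[X,Y]\Sigma^{-1}$ and $Z:=X-QY$. The unexplained variance is $\sigma^2:=\Var Z=(1-\rho^2)\Var X$, where $\rho$ is the multiple correlation coefficient of $X$ and $Y$. Let $(X_G,Y_G)$ be centered Gaussian with the covariance of $(X,Y)$, and set
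\[
p_\delta:=\PP\big[|Y_G|\leq\delta\big],\qquad V_\delta:=\Var\big[X_G\,\big|\,|Y_G|\leq\delta\big].
\]
For $\delta\leq1$ we have $c\delta^N\leq p_\delta\leq C\delta^N$. Since $Z_G:=X_G-QY_G$ is independent of $Y_G$,
\[
(1-\rho^2)\Var X\leq V_\delta\leq\big(1-(1-\delta^2)\rho^2\big)\Var X.
\]

\begin{theorem}[General statistical quantities]\label{ThmGeneral}
Let Assumption~\ref{Ass} hold and let $CL^{-d/2}(\log L)^C\leq\delta\leq1$.

\noindent a) The systematic error satisfies
\[
\big|\E[a^\sel]-a_\shom\big|\leq\frac C\delta L^{-d}(\log L)^C.
\]
b) The variance and the acceptance probability satisfy
\[
\big|L^d\Var a^\sel_{ij}-V_\delta\big|+\bigg|\frac{\PP[|Y|\leq\delta]}{p_\delta}-1\bigg|\leq\frac C\delta L^{-d/2}(\log L)^C.
\]
c) Suppose that $\sigma^2\geq1/C_0$. For every $s\geq0$ such that $\eta_s:=CL^{-d/2}((2+s)\log L)^C\leq\delta$,
\[
\bigg|\frac{\PP\big[L^{d/2}|a^\sel_{ij}-a_{\shom,ij}|>s\big]}{\PP\big[|X_G|>s\,\big|\,|Y_G|\leq\delta\big]}-1\bigg|\leq\frac{\eta_s}{\delta}.
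\]
\end{theorem}

Parts a) and b) allow $\kappa=\infty$. Part c) is a two-sided counterpart of \cite[Theorem~3]{F}.

For the next theorem we introduce a \emph{soft} selection rule. Let
\[
w(y):=\prod_{k=1}^N\Big(\frac{\sin y_k}{y_k}\Big)^{2N+2},
\]
and accept each sample with probability $w(Y/\delta)$. We denote by $a^\soft$ the value of $a^\RVE$ on an accepted sample.

\begin{theorem}[Local statistical quantities]\label{ThmLocal}
Let $d\geq2$, let Assumption~\ref{Ass} hold with a local $\F$, and let $CL^{-d/2}\leq\delta\leq1$.

\noindent a) Without selection, $|\E[a^\RVE]-a_\shom|\leq CL^{-d}$. This part does not involve $\F$.

\noindent b) For the rule \eqref{Selection},
\[
\big|\E[a^\sel]-a_\shom\big|\leq\frac C\delta L^{-d},\qquad\bigg|\frac{\PP[|Y|\leq\delta]}{p_\delta}-1\bigg|\leq\frac C\delta L^{-d/2}.
\]
c) The soft rule accepts a sample with probability at least $c\delta^N$, and
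\[
\big|\E[a^\soft]-a_\shom\big|\leq CL^{-d},\qquad\big|L^d\Var a^\soft_{ij}-\sigma^2\big|\leq C\delta^2+CL^{-d/2}(\log L)^C.
\]
\end{theorem}

Thus soft selection asymptotically removes all of the explained variance, at no cost in the order of the systematic error. The sharp cutoff \eqref{Selection} does have such a cost.

\begin{theorem}[Optimality]\label{ThmSharp}
Let $d\geq2$.

\noindent a) There are a field satisfying (A1)--(A3) and, for a sequence $L\to\infty$, periodizations and scalar quantities $\F$ with the following properties. Each $\F$ is a linear combination of entries of $\fint_\T a$ and satisfies Assumption~\ref{Ass} with a fixed $C_0$. No sample is accepted if $\delta\leq cL^{-d/2}$. For every $\delta_0$ with $CL^{-d/2}(\log L)^C\leq\delta_0\leq c$ there is $\delta\in[\delta_0/2,2\delta_0]$ such that
\[
\big|\E[a^\sel]-a_\shom\big|\geq\frac c\delta L^{-d}.
\]
b) Given $N,M\geq1$, there are a field with periodizations and a constant $C_0$ with the following property. For all large $L$ and all $\delta$ with $L^{-d/2}(\log L)^{C_0}\leq\delta\leq1$, some $\F\in\R^N$ satisfying Assumption~\ref{Ass} has
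\[
\big|\E[a^\sel]-a_\shom\big|\geq\frac1\delta L^{-d}(\log L)^M.
\]
\end{theorem}

We do not claim that the error terms for the variance are optimal. The quantity $\F_{2-point}$ is not local, so it is covered by Theorem~\ref{ThmGeneral} but not by Theorem~\ref{ThmLocal}.

\section{Strategy of the proof and intermediate results}

We repeatedly use the following inequality. Let $\zeta_1,\dots,\zeta_n$ be centered, let $\zeta_k$ depend only on the field in a set $U_k$, and let each $U_k$ be at distance less than $1$ from at most $D$ of these sets, itself included. Then for $p\geq2$
\begin{equation}\label{Moment}
\Big\|\sum_k\zeta_k\Big\|_p\leq C\sqrt{pDn}\,\max_k\|\zeta_k\|_p.
\end{equation}
Indeed, greedy colouring splits the sum into $D$ sums of independent terms, to which the Marcinkiewicz--Zygmund inequality applies.

The first ingredient is a bound in the Wasserstein distance $\mathcal W_p$.

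\begin{theorem}\label{ThmCoupling}
Consider any random field on $\T$ satisfying (A3). Let $W\in\R^n$ be a multilevel sum, put $S:=L^{d/2}(W-\E[W])$, and suppose that $\Var S\geq C_0^{-1}\Id$. Let $S_G$ be centered Gaussian with the covariance of $S$. Then for all $p\geq2$
\[
\mathcal W_p(S,S_G)\leq(Cp\log L)^Ch,\qquad C=C(d,n,C_0).
\]
\end{theorem}

\begin{corollary}\label{CorCoupling}
Let Assumption~\ref{Ass} hold, and let $\Gamma,\Gamma_G$ be standard normal variables independent of $(X,Y)$ and $(X_G,Y_G)$, respectively. For each fixed $M$ there are $\eta\lesssim h$, a coupling, and an event $\mathcal B$ with $\PP[\mathcal B]\leq L^{-M}$, outside of which
\[
\big|(X+\Gamma,Y)-(X_G+\Gamma_G,Y_G)\big|\leq\eta,\qquad|X+\Gamma|+|Y|\lesssim1.
\]
If $\sigma^2\geq c$, the same holds without $\Gamma$ and $\Gamma_G$.
\end{corollary}

\begin{proof}
By \eqref{Moment}, $\|X\|_p+\|Y\|_p\leq(Cp\log L)^C$. Hence $|Q|\lesssim1$, and $Z$ is a rescaled multilevel sum. Write $\Gamma$ as a normalized sum of independent standard normal variables attached to the points of $\Z^d\cap[0,L)^d$, and adjoin these to the field. The vector $(Z+\Gamma,Y)$ has covariance $\operatorname{diag}(\sigma^2+1,\Sigma)\geq\Id$. Apply Theorem~\ref{ThmCoupling} to it with $p=(M+1)\log L$, and use Chebyshev's inequality. If $\sigma^2\geq c$, do the same with $(Z,Y)$.
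\end{proof}

All variables here have fourth moments $\lesssim1$. We take $M=M(d,N)$ so large that $\mathcal B$ contributes at most $h^{N+1}$ to the expectations below.

For local $\F$ we use band-limited weights. We call a continuous function $g:\R^N\to[0,\infty)$ \emph{admissible} if it is even and integrable and its Fourier transform $\hat g$ is supported in $\{|\omega|\leq c_*/h\}$. The constant $c_*$ is fixed in Lemma~\ref{LemDecay}.

\begin{proposition}\label{PropEnsembles}
Let Assumption~\ref{Ass} hold with a local $\F$, and let $g$ be admissible. Then, for any random variable $W$ and $p\geq2$,
\begin{align}
\big|\E[g(Y)]-\E[g(Y_G)]\big|&\leq Ch\|g\|_{L^1},\label{E0}\\
\E\big[|W|g(Y)\big]&\leq Ch^{-N/p}\|g\|_{L^1}\|W\|_p,\label{EH}\\
\big|\E[X^2g(Y)]-\E[X_G^2g(Y_G)]\big|&\lesssim h\|g\|_{L^1}.\label{EX}
\end{align}
Let $f_1,f_2$ be centered, each depending only on $a$ in a cube of side $r\in[C,L/100]$. Then
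\begin{equation}\label{E1}
\big|\E[f_1g(Y)]\big|\leq C(r/L)^d\|g\|_{L^1}\|f_1\|_2.
\end{equation}
There is a matrix $\mathsf M$, independent of $f_1,f_2$, with $|\mathsf M|\leq C\|g\|_{L^1}$, such that whenever the two cubes are at distance at least $10r$,
\begin{equation}\label{E2}
\big|\E[f_1f_2g(Y)]-\Cov[f_1,Y]\cdot\mathsf M\Cov[f_2,Y]\big|\leq C(r/L)^{3d/2}\|g\|_{L^1}\|f_1\|_2\|f_2\|_2.
\end{equation}
\end{proposition}

\begin{proposition}\label{PropPDE}
Let $d\geq2$ and let $a$ be a periodization of a field satisfying (A1)--(A3). Then $|\E[a^\RVE]-a_\shom|\leq CL^{-d}$ and $\Var X\leq C$. In the setting of Proposition~\ref{PropEnsembles},
\begin{equation}\label{Key}
\big|\E[Xg(Y)]\big|\leq Ch\|g\|_{L^1}.
\end{equation}
\end{proposition}

\section{Error analysis of the selection approach}

\begin{proof}[Proof of Theorem~\ref{ThmGeneral}]
{\bf Step 1: Parts a) and b).} Use the coupling of Corollary~\ref{CorCoupling}; by the assumption on $\delta$ we have $\eta\leq\delta$. Outside $\mathcal B$, the events $\{|Y|\leq\delta\}$ and $\{|Y_G|\leq\delta\}$ differ only if $||Y_G|-\delta|\leq\eta$. This has probability at most $C\eta\delta^{N-1}$. Therefore, for $k=0,1,2$,
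\begin{equation}\label{Shell}
\Big|\E\big[(X+\Gamma)^k\one_{|Y|\leq\delta}\big]-\E\big[(X_G+\Gamma_G)^k\one_{|Y_G|\leq\delta}\big]\Big|\lesssim h\delta^N+h\delta^{N-1}.
\end{equation}
The case $k=0$ gives the estimate on the acceptance probability, which is thus at least $p_\delta/2$. For $k=1$ the Gaussian term vanishes by symmetry and $\Gamma$ does not contribute. Hence $|\E[X\mid|Y|\leq\delta]|\lesssim h/\delta$, and a) follows from \eqref{Known}. For $k=2$, each of $\Gamma$ and $\Gamma_G$ adds exactly $1$ to the conditional second moment, so
\[
\big|\E[X^2\mid|Y|\leq\delta]-V_\delta\big|\lesssim h/\delta.
\]
The square of the conditional mean is $\lesssim h/\delta$ as well. This proves b).

{\bf Step 2: Part c).} With $\varphi_\Sigma$ the density of $Y_G$, let
\[
\pi(s,\delta):=\PP\big[|X_G|>s,\ |Y_G|\leq\delta\big]=\delta^N\int_{|y|\leq1}\varphi_\Sigma(\delta y)\,\PP\big[|Z_G+\delta Qy|>s\big]\,dy.
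\]
As $\sigma^2\geq1/C_0$, we have $|\partial_x\log\PP[Z_G>x]|\leq C(1+|x|)$. It follows that, for $\delta\leq2$,
\[
\pi(s,\delta)\geq c\delta^Ne^{-Cs^2},\qquad|\partial_s\log\pi|+|\partial_\delta\log\pi|\lesssim|s|+1/\delta.
\]
Apply Theorem~\ref{ThmCoupling} to $(Z,Y)$ with $p=C(s^2+\log L)$. Outside an event of probability $e^{-p}\leq h\pi(s,\delta)$, the vectors $(L^{d/2}(a^\RVE_{ij}-a_{\shom,ij}),Y)$ and $(X_G,Y_G)$ differ by at most $\eta=Ch((2+s)\log L)^C$. Here \eqref{Known} accounts for the change of centering. Consequently
\[
\PP\big[L^{d/2}|a^\RVE_{ij}-a_{\shom,ij}|>s,\ |Y|\leq\delta\big]
\]
lies between $\pi(s+\eta,\delta-\eta)-h\pi(s,\delta)$ and $\pi(s-\eta,\delta+\eta)+h\pi(s,\delta)$. The bound on the derivatives of $\log\pi$ and part b) give c), after enlarging the constant in $\eta_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLocal}]
Part a) is contained in Proposition~\ref{PropPDE}. Note that $\hat w$ has compact support and that $\int|y|^{2N}w\,dy<\infty$.

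{\bf Step 1: The soft rule.} For $\delta\geq Ch$ the weight $g=w(\cdot/\delta)$ is admissible, and $\|g\|_{L^1}=C\delta^N$. By \eqref{E0}, $\E[g(Y)]\geq c\delta^N$. Thus \eqref{Key} gives
\[
\big|\E[a^\soft_{ij}]-\E[a^\RVE_{ij}]\big|=h\,\frac{|\E[Xg(Y)]|}{\E[g(Y)]}\leq Ch^2.
\]
By \eqref{E0} and \eqref{EX}, the quantity $L^d\Var a^\soft_{ij}$ differs by $\lesssim h$ from
\[
\frac{\E[X_G^2g(Y_G)]}{\E[g(Y_G)]}=\sigma^2+\frac{\E[(QY_G)^2g(Y_G)]}{\E[g(Y_G)]}.
\]
The last term is at most $C\delta^2$, since $|Q|^2\leq\Var X\leq C$. This proves c).

{\bf Step 2: The sharp cutoff.} Choose $r=Ch$ so that the probability density $k$ proportional to $w(\cdot/r)$ is admissible. Let $\chi$ be the indicator of $\{|y|\leq\delta\}$, and define
\[
g:=\chi*k,\qquad m(y):=\sup_{|z|\leq r}|\chi-g|(y+z),\qquad g_1:=C\,m*k.
\]
Both $g$ and $g_1$ are admissible. Since $\int_{|z|\leq r}k\geq c$, we have $|\chi-g|\leq g_1$. Moreover $|\chi-g|(y)$ is at most the integral of $k$ over $\{|z|\geq||y|-\delta|\}$. Hence, for $\delta\geq r$,
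\[
\|g_1\|_{L^1}\leq C\int k(z)\big((|z|+r)\delta^{N-1}+(|z|+r)^N\big)\,dz\leq Ch\delta^{N-1}.
\]
Applying \eqref{E0} to $g$ and $g_1$ gives $|\E[\chi(Y)]-p_\delta|\leq Ch\delta^{N-1}$. From \eqref{EX} and $\Var X\leq C$ we get $\E[X^2g_1(Y)]\leq C\|g_1\|_{L^1}$. Therefore, by \eqref{Key},
\[
|\E[X\chi(Y)]|\leq|\E[Xg(Y)]|+\E[X^2g_1(Y)]^{1/2}\,\E[g_1(Y)]^{1/2}\leq Ch\delta^{N-1}.
\]
Dividing by $\E[\chi(Y)]\geq c\delta^N$ and using a) yields b).
\end{proof}

\section{Gaussian coupling for multilevel sums}

\begin{proof}[Proof of Theorem~\ref{ThmCoupling}]
In this proof $\lesssim$ allows a factor $(Cp\log L)^C$, and $q$ denotes any exponent between $2$ and a fixed multiple of $p\log L$.

{\bf Step 1: Preliminaries.} Write $S=\sum_i\xi_i$, where $i=(m,y)$ and $\xi_i:=L^{d/2}(W_y^m-\E[W_y^m])$. Put $v_m:=2^{md}h^2$; there are at most $C/v_m$ indices of level $m$. Call $i$ and $j$ neighbours, $i\sim j$, if their cubes are at distance less than $1$. An index of level $m$ has $\lesssim1$ neighbours of level at least $m$, and $\lesssim2^{md}$ neighbours in all. Applying \eqref{Moment} level by level, we find for any set $J$ of indices
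\begin{equation}\label{Subsums}
\Big\|\sum_{j\in J}\xi_j\Big\|_q\lesssim h|J|^{1/2}.
\end{equation}
In particular $\|S\|_q\lesssim1$, so after a linear change of variables we may assume $\Var S=\Id$. For $i$ of level $m$, the sum $S_i:=\sum_{j\sim i}\xi_j$ satisfies $\|S_i\|_q\lesssim\sqrt{v_m}$, and $S-S_i$ is independent of $\xi_i$. Let $C_1$ be a large constant. By Chebyshev's inequality there is $\Lambda\lesssim1$ such that the event
\[
\Omega_0:=\big\{|S_i|\leq\Lambda\sqrt{v_m}\text{ for all }i=(m,y)\big\}
\]
satisfies $\PP[\Omega_0^c]\leq L^{-C_1p}$.

Let $G$ be an independent standard Gaussian vector, and set
\[
S_\theta:=S\cos\theta+G\sin\theta,\qquad V_\theta:=\E[G\cos\theta-S\sin\theta\mid S_\theta].
\]
The laws of $S_\theta$ solve the continuity equation with velocity $V_\theta$. By \cite[Theorem~8.3.1]{AGS},
\[
\mathcal W_p(S,G)\leq\int_0^{\pi/2}\|V_\theta\|_p\,d\theta.
\]
Trivially $\|V_\theta\|_q\lesssim1$. It therefore suffices to prove that $\|V_\theta\|_p\lesssim h/\sin\theta$ for $h\leq\theta<\pi/2$.

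{\bf Step 2: A formula for the velocity.} Fix such a $\theta$ and let $b:=\cot\theta\leq1/h$. Put
\[
M_i:=\exp\big(-bS_i\cdot G-b^2|S_i|^2/2\big),\qquad r_i:=1-M_i-bS_i\cdot G.
\]
Shifting $G$ conditionally on the field shows that, for bounded measurable $f$,
\[
\E[\xi_iM_if(S_\theta)]=\E\big[\xi_i\,f\big((S-S_i)\cos\theta+G\sin\theta\big)\big]=0.
\]
Thus $\E[\xi_i\mid S_\theta]=\E[\xi_i(bS_i\cdot G+r_i)\mid S_\theta]$. Call an index of level $m$ \emph{low} if $b\Lambda\sqrt{v_m}\leq1/p$, and \emph{high} otherwise. We use the last identity for the low indices only. With
\[
S^{\rm hi}:=\sum_{i\text{ high}}\xi_i,\qquad\Theta:=\sum_{i\text{ low}}\xi_i\otimes S_i,
\]
we obtain
\begin{equation}\label{Velocity}
\frac{V_\theta}{\sin\theta}=\E\Big[b(\Id-\Theta)G-S^{\rm hi}-\sum_{i\text{ low}}\xi_ir_i\,\Big|\,S_\theta\Big].
\end{equation}

{\bf Step 3: The main terms.} There are at most $C(pb\Lambda)^2$ high indices, so $\|S^{\rm hi}\|_q\lesssim hb$ by \eqref{Subsums}. Since $\E[\Theta]=\Id-\E[S^{\rm hi}\otimes S]$, we also have $|\Id-\E[\Theta]|\lesssim hb$.

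To bound the fluctuations of $\Theta$, assign each of its terms $\xi_i\otimes\xi_j$ to the index of higher level, and to $i$ in case of a tie. The terms assigned to an index $k$ of level $m$ add up to
\[
\xi_k\otimes\sum_{j\in J}\xi_j+\sum_{i\in J'}\xi_i\otimes\xi_k,
\]
where $J$ and $J'$ consist of neighbours of $k$ of level at most $m$. By \eqref{Subsums}, this variable has $L^q$ norm $\lesssim h\sqrt{v_m}$. It depends on a cube of side $\lesssim2^m$. Hence \eqref{Moment} gives
\[
\|\Theta-\E[\Theta]\|_q\lesssim\sum_mv_m^{-1/2}\,h\sqrt{v_m}\lesssim h.
\]
On $\Omega_0$, a low index of level $m$ satisfies $|r_i|\leq Cb^2\Lambda^2v_m(1+|G|)^2e^{|G|/p}$ by Taylor's formula. Therefore
\[
\Big\|\one_{\Omega_0}\sum_{i\text{ low}}\xi_ir_i\Big\|_{2p}\lesssim\sum_mv_m^{-1}\,hb^2v_m\lesssim hb^2.
\]
Altogether, the right-hand side of \eqref{Velocity} is the sum of a term with $L^{2p}$ norm $\lesssim h(b+b^2)$ and the term
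\[
R:=-\E\Big[\one_{\Omega_0^c}\sum_{i\text{ low}}\xi_ir_i\,\Big|\,S_\theta\Big].
\]

{\bf Step 4: The exceptional event.} Conditionally on the field, $M_i$ has mean one, so $|r_i|$ has mean at most $2+b|S_i|$. Thus $\|R\|_1\leq L^C\PP[\Omega_0^c]^{1/2}\leq h^{4p}$ if $C_1$ is large. On the other hand, \eqref{Velocity}, Step~3, and the trivial bound on $V_\theta$ give $\|R\|_{2p}\lesssim1/h$. By interpolation,
\[
\|R\|_p\leq\|R\|_1^{1/(2p-1)}\|R\|_{2p}^{1-1/(2p-1)}\lesssim h.
\]
We conclude that $\|V_\theta\|_p\lesssim h(1+b+b^2)\sin\theta\lesssim h/\sin\theta$.
\end{proof}

\section{The effect of conditioning on local observables}

In this section $\F$ is local. Put $\zeta(x):=\Phi(a(\cdot+x))-\E[\Phi(a)]$ and $Y_U:=h\int_U\zeta\,dx$, so that $Y=Y_\T$. There is $r_0\leq C$ such that the restrictions of $(a,\zeta)$ to sets at distance at least $r_0$ are independent. By \eqref{Moment}, $\|Y_U\|_4\leq Ch\sqrt n$ if $U$ is covered by $n$ unit cubes.

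\begin{lemma}\label{LemDecay}
There is $c_*>0$ with the following property. If $|\omega|\leq c_*/h$ and $f$ depends only on $a$ in the union of two cubes of side at most $L/10$, then
\[
\big|\E[fe^{i\omega\cdot Y}]\big|\leq Ce^{-c|\omega|^2}\|f\|_1.
\]
\end{lemma}

\begin{proof}
Let $b$ be a small constant and define $\ell$ by $|\omega|^2h^2\ell^d=b$. We may assume that $|\omega|\geq C$, so that $\ell\leq L/100$. By choosing $c_*$ small we can make $\ell$ larger than any given constant. Choose cubes $B_1,\dots,B_k$ of side $\ell$, with $k\geq c(L/\ell)^d=c|\omega|^2/b$, at distance at least $\ell$ from each other and from the two given cubes. Let $B_j^+$ be the concentric cube of side $\ell+2r_0$, and let $U$ be the complement of $\bigcup_jB_j^+$. Write
\[
e^{i\omega\cdot Y_{B_j^+}}=N_j+R_j,\qquad N_j:=e^{i\omega\cdot Y_{B_j}}-\E\big[e^{i\omega\cdot Y_{B_j}}\big].
\]
The variable $N_j$ is centered. It is independent of the family consisting of $f$, $Y_U$, and all $N_l,R_l$ with $l\neq j$. Expanding the product, we obtain
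\[
\big|\E[fe^{i\omega\cdot Y}]\big|=\Big|\E\Big[fe^{i\omega\cdot Y_U}\prod_jR_j\Big]\Big|\leq\|f\|_1\prod_j\|R_j\|_1,
\]
where we used that $f,R_1,\dots,R_k$ are independent.

By stationarity, $\Var Y_{B_j}=h^2(\ell^d\Sigma+O(\ell^{d-1}))$. Hence the variance of $\omega\cdot Y_{B_j}$ lies in $[b/2,Cb]$. Taylor's formula gives
\[
\|R_j\|_1\leq\big|\E[e^{i\omega\cdot Y_{B_j}}]\big|+\|\omega\cdot Y_{B_j^+\setminus B_j}\|_1\leq1-\frac b4+Cb^{3/2}+C\sqrt{b/\ell}.
\]
This is at most $1-b/8$ if we choose first $b$ and then $c_*$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropEnsembles}]
Let $\psi(\omega):=\E[e^{i\omega\cdot Y}]$ and $v:=(r/L)^d$. Throughout, $|\omega|\leq c_*/h$, and powers of $|\omega|$ are absorbed into $e^{-c|\omega|^2}$.

{\bf Step 1: An expansion.} Put $b_\nu:=\Cov[f_\nu,Y]$, so that $|b_\nu|\leq C\sqrt v\|f_\nu\|_2$. We claim that for $k=1$, and for $k=2$ if the cubes are separated as in \eqref{E2},
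\begin{equation}\label{Expansion}
\Big|\E\Big[e^{i\omega\cdot Y}\prod_{\nu\leq k}f_\nu\Big]-\psi(\omega)\prod_{\nu\leq k}(i\omega\cdot b_\nu)\Big|\leq Cv^{(k+1)/2}e^{-c|\omega|^2}\prod_{\nu\leq k}\|f_\nu\|_2.
\end{equation}
Let $U_\nu$ and $U_\nu'$ be the cubes of sides $3r$ and $5r$ concentric with the cube of $f_\nu$. Put $\alpha_\nu:=\omega\cdot Y_{U_\nu}$ and $\alpha_\nu':=\omega\cdot Y_{U_\nu'}$. Since $f_\nu$ is centered and independent of everything outside $U_\nu$, we may replace $f_\nu$ by $f_\nu(1-e^{-i\alpha_\nu})$ without changing the expectation. Next,
\[
\big\|f_\nu(1-e^{-i\alpha_\nu})-if_\nu\alpha_\nu e^{-i\alpha'_\nu}\big\|_1\leq C|\omega|^2v\|f_\nu\|_2,\qquad\|f_\nu\alpha_\nu\|_1\leq C|\omega|\sqrt v\|f_\nu\|_2.
\]
The variables belonging to different $\nu$ are independent. By Lemma~\ref{LemDecay}, the expectation in \eqref{Expansion} is therefore equal, up to the allowed error, to
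\[
\E\Big[e^{i\omega\cdot Y}\prod_\nu if_\nu\alpha_\nu e^{-i\alpha_\nu'}\Big]=\E\big[e^{i\omega\cdot Y}e^{-i\sum_\nu\alpha_\nu'}\big]\prod_\nu(i\omega\cdot b_\nu).
\]
The identity holds because $f_\nu\alpha_\nu$ is independent of everything outside $U_\nu'$. By Lemma~\ref{LemDecay} again, the last expectation differs from $\psi(\omega)$ by at most $C\sqrt ve^{-c|\omega|^2}$. This proves \eqref{Expansion}.

Partition $\T$ into cubes $U$ of side between $1$ and $2$. Apply \eqref{Expansion} with $k=1$ and $r=C$ to the components of each $Y_U$, and sum. This gives $|\nabla\psi+\psi\,\Sigma\omega|\leq Che^{-c|\omega|^2}$. Integrating along rays, we get
\begin{equation}\label{Psi}
\big|\psi(\omega)-e^{-\omega\cdot\Sigma\omega/2}\big|\leq Che^{-c|\omega|^2}.
\end{equation}

{\bf Step 2: Fourier inversion.} The function $\hat g$ is real and even, and $|\hat g|\leq\|g\|_{L^1}$. So for real $f$,
\[
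\E[fg(Y)]=(2\pi)^{-N}\int\hat g(\omega)\operatorname{Re}\E[fe^{i\omega\cdot Y}]\,d\omega.
\]
Now \eqref{E0} follows from \eqref{Psi}. In particular $\E[g(Y)]\leq C\|g\|_{L^1}$. Together with $\sup g\leq Ch^{-N}\|g\|_{L^1}$ and H\"older's inequality, this gives \eqref{EH}. The estimate \eqref{E2} follows from \eqref{Expansion} with $\mathsf M:=-(2\pi)^{-N}\int\hat g\,\psi\,\omega\otimes\omega\,d\omega$. For \eqref{E1} we use \eqref{Expansion} and the fact that, by \eqref{Psi} and $h\leq\sqrt v$,
\[
|\operatorname{Re}(i\omega\cdot b_1\psi)|\leq|\omega||b_1||\operatorname{Im}\psi|\leq Cv\|f_1\|_2e^{-c|\omega|^2}.
\]

{\bf Step 3: Proof of \eqref{EX}.} Let $X_0$ be the sum of those centered terms in the multilevel decomposition of $X$ whose cubes have side at most $L/10$. Only $\lesssim1$ terms are omitted, so $\|X^2-X_0^2\|_p\lesssim h$ for $p=\log L$. By \eqref{EH} we may replace $X$ by $X_0$. Expanding the square and using Lemma~\ref{LemDecay} gives $|\E[X_0^2e^{i\omega\cdot Y}]|\leq L^Ce^{-c|\omega|^2}$. The same bound holds for the Gaussian, so the frequencies $|\omega|\geq\log L$ are negligible. For $|\omega|\leq\log L$, Corollary~\ref{CorCoupling} gives
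\[
\big|\E[(X+\Gamma)^ke^{i\omega\cdot Y}]-\E[(X_G+\Gamma_G)^ke^{i\omega\cdot Y_G}]\big|\lesssim h\qquad(k=0,2).
\]
Subtracting the two cases yields $|\E[X_0^2e^{i\omega\cdot Y}]-\E[X_G^2e^{i\omega\cdot Y_G}]|\lesssim h$. Integration against $\hat g$ completes the proof.
\end{proof}

\section{The structure of the approximation to order $L^{-d}$}

We now prove Proposition~\ref{PropPDE}. After multiplying $a$ by a constant, we may assume the normalization $av\cdot v\geq|av|^2$ of \cite{GO}.

\subsection{Known estimates for the semigroup}

Let $u$ solve $\partial_tu=\nabla\cdot a\nabla u$ with $u(0)=\nabla\cdot(ae_j)$, and set
\[
\phi(t):=\int_0^tu(s)\,ds,\qquad q(t):=a(e_j+\nabla\phi(t)).
\]
Then $\nabla\cdot q(t)=u(t)$. Starred quantities are defined with the transpose $a^*$ and the direction $e_i$. Let $\G_R$ be the Gaussian kernel with covariance $R^2\Id$, and let $P_t$ be the heat kernel of $\bar A:=-\nabla\cdot a_\shom\nabla$ on $\R^d$. We write
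\[
[f]_t:=\Big(\fint_{B_{\sqrt t}}|f|^2\,dx\Big)^{1/2}.
\]

The following deterministic bounds are consequences of \cite[Lemmas~15 and~16]{F}. For $t\geq1$,
\begin{equation}\label{Det}
[u(t)]_t\leq Ct^{-1/2},\qquad[\phi(t)]_t\leq Ct^{1/2},\qquad[q(t)]_t\leq C\log(2t),
\end{equation}
and if $a=\tilde a$ on $B_R$, then
\begin{equation}\label{Locality}
[u(t)-\tilde u(t)]_t+[q(t)-\tilde q(t)]_t\leq Ct^Ce^{-cR/\sqrt t}.
\end{equation}

For the field on $\R^d$, Gloria and Otto proved the following. There is $\alpha_0=\alpha_0(d,\lambda)>0$ such that for all $p<\infty$, $R\geq1$, and $t\geq\tau\geq1$,
\begin{align}
\big\|t^{1/2}[u(t)]_t+t[\nabla u(t)]_t\big\|_p&\leq C_pt^{-d/4},\label{GO1}\\
\big\|\G_R*q(\tau)-\E_\infty[q(\tau)]\big\|_p&\leq C_pR^{-d/2},\label{GO2}\\
\big\|\G_R*\Delta-\E_\infty[\Delta]\big\|_p&\leq C_pR^{-d/2}\tau^{-\alpha_0},\label{GO3}
\end{align}
where $\Delta:=q(t)-q(\tau)-a_\shom\nabla\int_0^{t-\tau}P_s*u(\tau)\,ds$. These are Corollary~4 (see also \cite[Theorem~11]{F}), Corollary~1, and Theorem~1 of \cite{GO}. Note that $\nabla\cdot\Delta=u(t)-P_{t-\tau}*u(\tau)$.

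Put $H_t:=u(t)u^*(t)$. By duality of the two semigroups,
\[
\frac d{dt}\fint_\T e_i\cdot q(t)=\fint_\T a^*e_i\cdot\nabla u(t)=-\fint_\T H_{t/2}.
\]
The same computation applies to stationary fields on $\R^d$, with $\E_\infty$ in place of the average. Since $\nabla\phi(t)$ converges to the gradient of the corrector, we obtain for $s\geq1$ the formulas (compare \cite{M})
\begin{equation}\label{Formula}
\begin{aligned}
a^\RVE_{ij}&=\fint_\T e_i\cdot q(2s)-2\int_s^\infty\fint_\T H_t\,dt,\\
a_{\shom,ij}&=\E_\infty[e_i\cdot q(2s)]-2\int_s^\infty\E_\infty[H_t]\,dt.
\end{aligned}
\end{equation}

\subsection{Approximation by a quadratic form}

We fix a small $\beta=\beta(d)\in(0,1/4)$. We then fix $\epsilon>0$, small compared with $\beta\alpha_1$, where
\[
\alpha_1:=\min\Big\{\frac12,\frac{\alpha_0}{2+d/2}\Big\}.
\]
We set $T:=L^{2-\epsilon}$. In the expressions $\tau^C$, $L^{C\beta}$, and $L^{C\epsilon}$ below, the constant $C$ depends only on $d$.

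Call a functional $f(a)$ \emph{$t$-local} if $|f|\leq Ct^C$ and $|f(a)-f(\tilde a)|\leq Ct^Ce^{-cR/\sqrt t}$ whenever $a=\tilde a$ on $B_R$. Let $f^R$ denote $f$ evaluated at the field that equals $a$ on $B_R$ and $\Id$ elsewhere. Comparison with $f^{L/4}$ gives the following \emph{transfer principle}: for $t\leq T$, the expectation and the $L^p$ norms of a $t$-local functional differ between the two ensembles by at most $C\exp(-cL^{\epsilon/2})$.

By \eqref{Det} and \eqref{Locality}, the functional $f=(\G_1*q(\tau))(0)$ is $\tau$-local. Define
\[
\bar q_\tau(x):=f^\tau(a(\cdot+x))-\E_\infty[f^\tau],\qquad\bar u_\tau(t):=\nabla\cdot(P_t*\bar q_\tau).
\]
The field $\bar q_\tau$ is stationary and bounded by $C\tau^C$, and $\bar q_\tau(x)$ depends only on $a|_{B_\tau(x)}$. For $\tau\leq L/4$ it is centered in both ensembles.

\begin{lemma}\label{LemApprox}
For $t\geq1$ and $t^{\beta/3}\leq\tau\leq t^{1/2}$, the field on $\R^d$ satisfies
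\[
\big\|[u(t)-\bar u_\tau(t)]_t\big\|_p\leq C_pt^{-1/2-d/4}\tau^{-\alpha_1}.
\]
\end{lemma}

\begin{proof}
We may assume $t\geq C$ and $p\geq2$. Then $\|[f]_t\|_p\leq\|f(0)\|_p$ for stationary $f$. Put $R:=t^{1/2}\tau^{-\alpha_1}$. We pass from $u(t)$ to $\bar u_\tau(t)$ in four steps.

First, replacing $u(t)$ by $\G_R*u(t)$ costs $C_pRt^{-1-d/4}$, by \eqref{GO1} and stationarity.

Second, replacing this by $\G_R*P_{t-\tau}*u(\tau)$ costs $C_pR^{-1-d/2}\tau^{-\alpha_0}$. Indeed, the difference is $\nabla\G_{R/\sqrt2}*\G_{R/\sqrt2}*(\Delta-\E_\infty[\Delta])$, and \eqref{GO3} applies.

Third, we replace the kernel $\G_R*P_{t-\tau}$ by $\G_1*P_t$. Both are Gaussians with covariance of order $t$, and the covariances differ by $O(R^2+\tau)$. The gradient of their difference therefore has the form $k*\G_{c\sqrt t}$ with $\|k\|_{L^1}\leq Ct^{-3/2}(R^2+\tau)$. By \eqref{GO2} this step costs $C_pt^{-3/2-d/4}(R^2+\tau)$.

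Finally, replacing $\G_1*q(\tau)$ by $\bar q_\tau$ under the divergence costs $C\tau^Ce^{-c\sqrt\tau}$. Each of the four errors obeys the stated bound.
\end{proof}

From now on let $\tau=\tau(t):=\min\{t,T\}^\beta$, and put
\[
\bar u(t):=\bar u_\tau(t),\qquad\bar H_t:=\bar u(t)\bar u^*(t),\qquad f_t:=\fint_{B_{\sqrt t}}(H_t-\bar H_t)\,dx.
\]
The functional $f_t$ is $t$-local. By Lemma~\ref{LemApprox}, \eqref{GO1}, and the transfer principle,
\begin{equation}\label{Gain}
\|f_t\|_2\leq Ct^{-1-d/2}\tau^{-\alpha_1}
\end{equation}
holds on $\R^d$ for $t\leq L^3$ and on $\T$ for $t\leq T$. An integration by parts gives
\begin{equation}\label{Quadratic}
\fint_\T\bar H_t=-\int_\T K_t(z):\fint_\T\bar q_\tau(x+z)\otimes\bar q^*_\tau(x)\,dx\,dz,
\end{equation}
where $K_t(z):=\sum_{k\in\Z^d}\nabla^2P_{2t}(z+Lk)$. This kernel satisfies
\begin{equation}\label{Kernel}
\int_\T K_t=0,\qquad t^{d/2}\sup|K_t|+\int_\T|K_t|\leq Ct^{-1}e^{-ct/L^2}.
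\end{equation}

\begin{lemma}\label{LemRepresentation}
There is $\alpha=\alpha(d,\lambda)>0$ such that
\[
a^\RVE_{ij}=\fint_\T e_i\cdot q(2)-2\int_1^T\fint_\T(H_t-\bar H_t)\,dt-2\int_1^\infty\fint_\T\bar H_t\,dt+\mathcal R,
\]
with $\|\mathcal R\|_p\leq C_pL^{-d-\alpha}$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\T$ be the averaged $L^2$ product and norm on $\T$, and let $A:=-\nabla\cdot a\nabla$. On functions of mean zero, $\|A^{-1}\|\leq CL^2$. Integrating the semigroups from $T$ to $\infty$ in \eqref{Formula}, we find
\[
\mathcal R=\langle\bar u^*,\bar A^{-1}\bar u\rangle-\langle u^*,A^{-1}u\rangle,
\]
where $u,u^*,\bar u,\bar u^*$ are taken at time $T$. By \eqref{GO1}, Lemma~\ref{LemApprox}, and the transfer principle, their norms $\|\cdot\|_\T$ are at most $C_pT^{-1/2-d/4}$ in $L^p$. The differences $u-\bar u$ and $u^*-\bar u^*$ are smaller by a factor $L^{-\beta\alpha_1}$. Since $L^2T^{-1-d/2}=L^{-d+\epsilon(1+d/2)}$, we may replace the second term of $\mathcal R$ by $\langle\bar u^*,A^{-1}\bar u\rangle$.

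Put $v:=A^{-1}\bar u$ and $\bar v:=\bar A^{-1}\bar u^*$. It remains to estimate $\langle\bar u,\bar v\rangle-\langle\bar u^*,v\rangle$. We have $\|v\|_\T+L\|\nabla v\|_\T\leq CL^2\|\bar u\|_\T$. Since $\bar u^*=P_{T/2}*\bar u^*_\tau(T/2)$, expansion in Fourier series gives
\[
\sup|\nabla^n\bar v|\leq CL^{2-n+C\epsilon}\|\bar u_\tau^*(T/2)\|_\T\qquad(n=1,2,3).
\]
The last norm is again at most $C_pT^{-1/2-d/4}$ in $L^p$.

Let $\phi_k^*,u_k^*,q_k^*$ be the starred quantities for the direction $e_k$ at time $L^{3/2}$, and put $F_k:=q_k^*-a_\shom^*e_k$. Test the equation $Av=\bar u$ with $\bar v+\sum_k\phi_k^*\partial_k\bar v$, and use $\nabla\cdot F_k=u_k^*$. This gives
\[
\langle\bar u,\bar v\rangle-\langle\bar u^*,v\rangle=\sum_k\fint_\T\Big(\phi_k^*\big(a\nabla v\cdot\nabla\partial_k\bar v-\bar u\,\partial_k\bar v\big)-vu_k^*\partial_k\bar v-F_k\cdot v\nabla\partial_k\bar v\Big).
\]
By \eqref{Det}, $\|\phi^*_k\|_\T\leq CL^{3/4}$ and $\|F_k\|_\T\leq C\log L$. By \eqref{Formula} and \eqref{GO1}, $|\E_\infty[F_k]|\leq CL^{-3d/4}$. Using \eqref{GO1}, \eqref{GO2}, $d\geq2$, and the transfer principle, we conclude that in $L^p$
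\[
\|u_k^*\|_\T\leq C_pL^{-3/2},\qquad\|\G_{\sqrt L}*F_k\|_\T\leq C_pL^{-1/2}.
\]
For the last term in the integral we use
\[
|\langle F_k,\varphi\rangle|\leq\|\G_{\sqrt L}*F_k\|_\T\|\varphi\|_\T+C\sqrt L\|F_k\|_\T\|\nabla\varphi\|_\T
\]
with $\varphi=v\nabla\partial_k\bar v$. By H\"older's inequality, every term is then at most $C_pL^{2-1/4+C\epsilon}T^{-1-d/2}$ in $L^p$. This proves the lemma for small $\epsilon$.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Proposition~\ref{PropPDE}]
{\bf Step 1: The systematic error.} Let $c_\tau(z):=\E_\infty[\bar q_\tau(z)\otimes\bar q^*_\tau(0)]$. This function is bounded by $C\tau^C$ and vanishes for $|z|\geq3\tau$. The corresponding covariance on $\T$ is its periodic extension. Moreover,
\begin{equation}\label{Integral}
\Big|\int c_\tau\,dz\Big|\leq C.
\end{equation}
To see this, take for $R$ a large fixed power of $\tau$. Then $\int c_\tau$ differs by $O(1)$ from
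\[
\int e^{-|z|^2/4R^2}c_\tau(z)\,dz=(4\pi R^2)^{d/2}\,\E_\infty\big[\G_R*\bar q_\tau\otimes\G_R*\bar q^*_\tau\big].
\]
The right-hand side is bounded by \eqref{GO2}, since the truncation in $\bar q_\tau$ causes an error of at most $C\tau^Ce^{-c\sqrt\tau}$.

We have $\E_\infty[\bar H_t]=-\int\nabla^2P_{2t}:c_\tau$. Using \eqref{Gain} for $t\leq L^3$, and the bound $C\tau^Ct^{-1-d/2}$ on both expectations for $t\geq L^3$, we get
\[
\int_T^\infty\big|\E_\infty[H_t]-\E_\infty[\bar H_t]\big|\,dt\leq CL^{-d}.
\]
Now compare Lemma~\ref{LemRepresentation} with the formula \eqref{Formula} for $a_\shom$. The transfer principle applies to the terms containing $q(2)$ and $f_t$ with $t\leq T$. With $D_t:=K_t-\nabla^2P_{2t}$, we are left with
\[
\big|\E[a^\RVE_{ij}]-a_{\shom,ij}\big|\leq CL^{-d}+2\int_1^\infty\Big|\int D_t:c_\tau\,dz\Big|\,dt.
\]
For $|z|\leq L/4$ and $n=0,1$ we have
\[
|\nabla^nD_t(z)|\leq Ct^{-1-(d+n)/2}e^{-cL^2/t}.
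\]
For $t\leq L^2$ this follows by summing the terms $k\neq0$ of $K_t$, and for $t\geq L^2$ by estimating $K_t$ and $\nabla^2P_{2t}$ separately. Write $D_t(z)=D_t(0)+(D_t(z)-D_t(0))$ and use \eqref{Integral}. The remaining integral is then at most $CL^{-d}+CL^{-d-1+C\beta}\leq CL^{-d}$.

{\bf Step 2: Averages of $t$-local functionals.} Let $f$ be $t$-local with $t\leq T$, and let $\bar f:=\fint_\T f(a(\cdot+x))\,dx$. Put $R:=t^{1/2+\epsilon/8}$, so that $R\leq L^{1-\epsilon/4}$. Choose $n$ with $L/400<2^nR\leq L/200$, and write
\[
f=f^R+\sum_{k<n}\big(f^{2^{k+1}R}-f^{2^kR}\big)+\big(f-f^{2^nR}\big).
\]
The $k$-th difference is bounded by $Ct^C\exp(-c2^kt^{\epsilon/8})$, and the last one by $C\exp(-cL^{\epsilon/2})$. Apply \eqref{Moment}, respectively \eqref{E1}, to each term but the last. This gives
\begin{align}
\sqrt{\Var\bar f}&\leq Ch\big(R^{d/2}\|f\|_2+t^{-2}\big),\label{TelVar}\\
\big|\Cov[\bar f,g(Y)]\big|&\leq Ch^2\|g\|_{L^1}\big(R^d\|f\|_2+t^{-2}\big).\label{TelCov}
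\end{align}

Apply \eqref{TelVar} to $\fint_{B_1}e_i\cdot q(2)$ and to $\fint_{B_{\sqrt t}}H_t$, whose $L^2$ norm is at most $Ct^{-1-d/2}$. The resulting bound is integrable over $t\in[1,T]$, uniformly in $L$. The part $t\geq T$ of \eqref{Formula} equals $-\langle u^*(T),A^{-1}u(T)\rangle$ and has $L^2$ norm at most $CL^{-d+C\epsilon}\leq Ch$. Hence $\Var X\leq C$.

{\bf Step 3: Proof of \eqref{Key}.} We show that the covariance of $g(Y)$ with each of the four terms in Lemma~\ref{LemRepresentation} is at most $Ch^2\|g\|_{L^1}$.

For the first term this is \eqref{TelCov}. For the second we combine \eqref{TelCov} and \eqref{Gain}: the function $R^d\|f_t\|_2\leq Ct^{-1+d\epsilon/8-\beta\alpha_1}$ is integrable on $[1,\infty)$. For $\mathcal R$ we use \eqref{EH}, with $p$ fixed so large that $h^{-N/p}\leq L^\alpha$.

For the third term we use \eqref{Quadratic}. Since $Y$ is invariant under translations of $a$,
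\[
\Cov\Big[\fint_\T\bar H_t,g(Y)\Big]=-\int_\T K_t(z):\Psi(z)\,dz,\qquad\Psi(z):=\Cov\big[\bar q_\tau(z)\otimes\bar q_\tau^*(0),g(Y)\big].
\]
For $|z|\leq C\tau$, the estimate \eqref{E1} gives $|\Psi(z)|\leq C\tau^Ch^2\|g\|_{L^1}$. For the other $z$ the product is centered and \eqref{E2} applies. By stationarity, $\Cov[\bar q_\tau(z),Y]$ does not depend on $z$. Thus there is a constant matrix $\Psi_0$ such that, for these $z$,
\[
|\Psi(z)-\Psi_0|\leq C\tau^Ch^3\|g\|_{L^1},\qquad|\Psi_0|\leq C\tau^Ch^2\|g\|_{L^1}.
\]
As $K_t$ has integral zero, we may subtract $\Psi_0$ everywhere. By \eqref{Kernel},
\[
\Big|\Cov\Big[\fint_\T\bar H_t,g(Y)\Big]\Big|\leq C\tau^C\|g\|_{L^1}\big(h^2t^{-1-d/2}+h^3t^{-1}e^{-ct/L^2}\big).
\]
Since $\tau\leq\min\{t,L^2\}^\beta$ and $\beta$ is small, the integral over $t\geq1$ is at most $Ch^2\|g\|_{L^1}$.
\end{proof}

\section{Optimality of the estimates}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
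{\bf Step 1: The ensemble.} The construction is the same on $\R^d$ and on $\T$. Take a Poisson process of intensity one, and delete every point that has another point within distance $1/8$. Give the remaining points independent marks, uniformly distributed in $\{0,\dots,N\}$. Let $\mu$ be equal to the mark on the ball of radius $1/16$ around each remaining point, and zero elsewhere. Let $\gamma$ be an independent white noise convolved with a smooth function that is nonnegative, nonzero, and supported in $B_{1/4}$. Set
\[
a:=\operatorname{diag}(1+\mu,\ 2+\tanh\gamma,\dots,2+\tanh\gamma).
\]
Then (A1)--(A3) hold, and the field on $\T$ is a periodization. Let $n_k$ be the number of points of $\T$ with mark $k$. Given the positions, these numbers are multinomial. Together with \eqref{Moment} this shows
\[
cL^d\Id\leq\Var(n_1,\dots,n_N)\leq CL^d\Id.
\]

We take $i=j=2$ and put $U:=L^{d/2}\fint_\T\tanh\gamma$. This variable is centered and independent of $\mu$. We claim that
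\begin{equation}\label{Positive}
\Cov[X,U]\geq c.
\end{equation}
Let $\mathsf c\geq0$ be the covariance function of $\gamma$, and let $\gamma_s:=s\gamma+\sqrt{1-s^2}\,\gamma'$ with an independent copy $\gamma'$. By the variational formula for $a^\RVE_{22}$, its derivative with respect to $\gamma(x)$ is at least $L^{-d}\sech^2\gamma(x)\,|1+\partial_2\phi_2(x)|^2$. The Gaussian covariance identity, applied conditionally on $\mu$, gives
\[
\Cov[X,U]\geq\int_0^1\fint_\T\int_\T\mathsf c(x-y)\,\E\big[|1+\partial_2\phi_2(x)|^2\sech^2\gamma(x)\sech^2\gamma_s(y)\big]\,dy\,dx\,ds.
\]
Since $\E[\partial_2\phi_2(x)]=0$, the Cauchy--Schwarz inequality bounds the expectation from below by $1/\E[\cosh^2\gamma(x)\cosh^2\gamma_s(y)]\geq c$. This proves \eqref{Positive}. As $\Var X\leq C$ by Proposition~\ref{PropPDE}, it also follows that $c\leq\Var U\leq C$.

{\bf Step 2: Part a).} Let $N=1$. The mean $\E[n_1]$ is a fixed multiple of $L^d$, and we consider those $L$ for which $\E[n_1]\in\Z+\frac14$. Take for $\F$ a constant multiple of $\fint_\T(a_{11}+\frac1{10}|B_{1/16}|L^{-d}a_{22})$. Then
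\[
Y=\nu h\Big(n_1-\E[n_1]+\frac1{10}\fint_\T\tanh\gamma\Big),
\]
where we choose the constant $\nu$ so that $\Var Y\geq1$. We always have $|Y|\geq\nu h(\frac14-\frac1{10})$, so no sample is accepted for $\delta\leq ch$.

For an integer $k>\E[n_1]$, put $\delta_k:=\nu h(k-\E[n_1])$ and $\delta_k':=\delta_k-\nu h/10$. Then
\begin{equation}\label{Jump}
\{\delta_k'<|Y|\leq\delta_k\}=\{n_1=k,\ U\leq0\}.
\end{equation}
Negative values of $Y$ do not contribute, because $\E[n_1]-n_1\in\Z+\frac14$ while $k-\E[n_1]\in\Z+\frac34$.

Let $Y_1:=\nu h(n_1-\E[n_1])$ and $I:=[\delta_0,2\delta_0]$. Apply Corollary~\ref{CorCoupling} with a constant multiple of $(Y_1,U)$ in place of $Y$. It shows that $\E[X\one_{U\leq0}\one_{Y_1\in I}]$ differs by $\lesssim h$ from its Gaussian counterpart. As $Y_1$ and $U$ are independent, the latter equals
\[
\frac{\Cov[X,Y_1]}{2\Var Y_1}\,\E\big[Y_{1,G}\one_{Y_{1,G}\in I}\big]-\frac{\Cov[X,U]}{\sqrt{2\pi\Var U}}\,\PP[Y_{1,G}\in I].
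\]
By \eqref{Positive} this is at most $(C\delta_0-c)\PP[Y_{1,G}\in I]$. In the stated range of $\delta_0$ we therefore have
\[
\sum_{k:\,\delta_k\in I}\E\big[X\one_{n_1=k}\one_{U\leq0}\big]\leq-c\delta_0.
\]
The sum has at most $C\delta_0/h$ terms, so one of them is at most $-ch$. By \eqref{Jump}, for this $k$ one of the two tolerances $\delta\in\{\delta_k,\delta'_k\}$ satisfies $|\E[X\one_{|Y|\leq\delta}]|\geq ch/2$. The acceptance probability is at most $C\delta$. Hence
\[
\big|\E[a^\sel_{22}]-\E[a^\RVE_{22}]\big|\geq ch^2/\delta.
\]
Since $\delta\leq2\delta_0$ is small, Theorem~\ref{ThmLocal}a) completes the proof of a).

{\bf Step 3: Part b).} Let $Y^0:=\nu h(n_k-\E[n_k])_{1\leq k\leq N}$, with $\nu$ chosen so that $\Var Y^0\geq2\Id$. This corresponds to the volume fractions of the $N$ types of inclusions, which are local quantities. Since $U$ is independent of $Y^0$, the bound \eqref{Positive} shows that the variance of $X$ unexplained by $Y^0$ is at least $c$. So Corollary~\ref{CorCoupling} applies to $(X,Y^0)$ without $\Gamma$, with some $\eta\lesssim h$.

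Let $\tau:=h(\log L)^{M'}$ with $M'>M$ large, and let $\tau\leq\delta\leq1$. Define
\[
E:=\{\delta<|Y^0|\leq\delta+\tau,\ X>0\},\qquad Y:=Y^0-\tau\frac{Y^0}{|Y^0|}\one_E+y_0\one_{|Y^0|>3},
\]
where $y_0\in\R^N$ is chosen so that $\E[Y]=0$. The coupling gives $\PP[|Y^0|>3]\geq c$, so $|y_0|\leq C\tau$. Put $\F:=hY$. It differs from a local quantity by a term bounded by $CL^{-d}(\log L)^{M'}$. We add this term to the top level of the decomposition, whose cube covers $\T$. Thus $\F$ satisfies Assumption~\ref{Ass} with a constant $C_0$ depending on $M'$.

The acceptance event is the disjoint union of $\{|Y^0|\leq\delta\}$ and $E$, and it has probability at most $C\delta^N$. By \eqref{Shell}, $|\E[X\one_{|Y^0|\leq\delta}]|\lesssim h\delta^{N-1}$, with constants independent of $M'$. On the other hand, the coupling gives
\[
\E[X\one_E]\geq\PP\big[X_G\geq2,\ \delta+\eta<|Y^0_G|\leq\delta+\tau-\eta\big]-\PP[\mathcal B]\geq c\tau\delta^{N-1}.
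\]
For $M'$ large the second contribution dominates, and $\E[a^\sel_{22}]-\E[a^\RVE_{22}]\geq ch\tau/\delta$. Together with Theorem~\ref{ThmLocal}a), this proves b).
\end{proof}

\end{document}
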